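# Detecting linear dependence in Mordell–Weil groups by primes of small norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that membership in a subgroup of the Mordell–Weil group of any abelian variety $A$ over a number field is detected by at most $\dim A$ reductions. The norms of the primes are polynomial in the heights, uniformly in $A$ and in the field. The number of primes that we obtain and the order of growth of the exponent are optimal. We also solve the problem of Banaszak and Krasoń on an effective finite set of primes.

## 1. Introduction

This paper determines how many primes, and primes of what size, are needed to detect a linear relation in a Mordell–Weil group.

Let $A/F$ be an abelian variety of dimension $g\ge1$ over a number field. Let $r_v$ be the reduction map at a prime $v$ of good reduction. Over $\overline F$ the variety $A$ is isogenous to $A_1^{e_1}\times\dots\times A_t^{e_t}$, with $A_i$ simple and pairwise nonisogenous. Put
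$$d_i=\dim_{\operatorname{End}(A_i)\otimes\mathbb Q}H_1(A_i(\mathbb C),\mathbb Q),\qquad \kappa(A)=\max_i\lceil e_i/d_i\rceil\le g .$$

Let $h(A)$ be the stable Faltings height. Let $D$ be the absolute discriminant of $F$ times the product of the norms of the bad primes. Let $\hat h$ be the canonical height attached to a symmetric ample line bundle. For $P,P_1,\dots,P_r\in A(F)$ put $\Lambda=\sum\mathbb ZP_i$ and
$$H_A=\max\{3,[F:\mathbb Q],h(A),\log D\},\qquad H=\max\{H_A,r,\hat h(P),\hat h(P_1),\dots,\hat h(P_r)\}.$$
We say that good primes $v_1,\dots,v_k$ *separate* $P$ from $\Lambda$ if no $Q\in\Lambda$ satisfies $r_{v_j}(Q)=r_{v_j}(P)$ for all $j$. Our main result is proved in section 5.

**Theorem A.** *There is an effective constant $c=c(g)$ with the following property. If $P\notin\Lambda$, then $P$ is separated from $\Lambda$ by at most $\kappa(A)$ primes, each of norm at most $H^{c(r+1)^2}$. If no nonzero multiple of $P$ lies in $\Lambda$, this bound can be replaced by $((r+1)H_A\log H)^{c(r+1)}$.*

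*In particular, if $e_i\le d_i$ for all $i$, the following conditions are equivalent:*

1. $P\in\Lambda$;
2. $r_v(P)\in r_v(\Lambda)$ *for every good prime $v$ with $Nv\le H^{c(r+1)^2}$.*

In section 6 we show that Theorem A is sharp in two respects. After a finite extension of $F$, fewer than $\kappa(A)$ primes do not suffice, whatever their size (Proposition 6.1). Moreover, the exponent must grow like $r^2$ (Proposition 6.2).

The subject begins with A. Schinzel [Sch], who proved that reductions at almost all primes detect multiplicative relations in $F^\times$. W. Gajda asked for the analogue on abelian varieties. T. Weston [We] obtained it up to a torsion point when the endomorphism ring is commutative. Further cases were settled in [BGK], [B], [GG] and [Pe2], and P. Jossen [Jo] treated simple abelian varieties. G. Banaszak and P. Krasoń [BK] proved it up to a torsion point whenever $\kappa(A)=1$. They, and independently Jossen and A. Perucca [JP], found counterexamples with $\kappa(A)=2$. Theorem A applies to all abelian varieties and has no torsion ambiguity.

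The following problem is posed in [BK].

**Problem.** *Can one compute from $A$, $P$ and $\Lambda$ a finite set $S$ of primes such that $P\in\Lambda$ if and only if $r_v(P)\in r_v(\Lambda)$ for each $v\in S$?*

For $\kappa(A)=1$, a finite set which works up to torsion is constructed in [BK, Theorem B]. It depends on a basis of the Mordell–Weil group and is not bounded in terms of the data. M. Sadek [Sa], and M. Sha and I. Shparlinski [SS], obtained effective results for elliptic curves over $\mathbb Q$.

Theorem A solves the Problem when $\kappa(A)=1$. In general the counterexamples show that $S$ need not exist. In section 7 we prove that an explicit set works whenever any set of good primes does.

**Theorem B.** *Let $A/F$ be any abelian variety. There are effective constants $c'=c'(g,r)$ and $C_A$, the latter depending only on $A/F$ and the line bundle, such that the following conditions are equivalent:*

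1. $r_v(P)\in r_v(\Lambda)$ *for every good prime $v$;*
2. $r_v(P)\in r_v(\Lambda)$ *for every good prime $v$ with $Nv\le (C_AH)^{c'}$.*

We do not determine the growth of $c'$ in $r$.

Both theorems rest on Theorem 3.7, which prescribes the $\ell$-primary part of the reduction map at a prime of small norm. Qualitative results of this kind are due to R. Pink [Pi], S. Barańczuk [Bar] and Perucca [Pe1]; see also [BK, Theorem 3.6]. The proof in [BK] uses Ribet's Kummer theory [Ri] and Bogomolov's homotheties, neither of which comes with a bound uniform in $A$. (For fixed $A$, Kummer theory was made quantitative by D. Bertrand [Be].) We use instead the weights of a single Frobenius element, in a quantitative argument akin to Serre's vanishing theorem [Se1]. The use of the trace form is adapted from [BK, Lemma 4.4].

The stated bounds use the zero-free half-plane for Dedekind zeta functions proved in the recent preprints [CT] and [Li], which build on work of OpenAI. It enters only through Theorem 2.3. Without the bounds on the norms, Theorem A needs only the classical Chebotarev theorem.

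## 2. Notation and quoted results

The letter $c$ denotes effective positive constants which depend only on $g$ and may change from line to line. In sections 3–5, $x\ll y$ means $x\le cy$.

Replace $F$ by $F(A[3])$ and $D$ by $3D$. The new $H_A$ is bounded by a power $H_A^c$ of the old one. The field $F$ is unramified, and $A$ has good reduction, outside $D$. All endomorphisms of $A$ are now defined over $F$ [Si]. The primes that we construct will not divide $D$. If they separate $P$ from $\Lambda$, so do the primes below them in the original field. Hence it is enough to prove Theorems A and B in this setting.

Put $R=\operatorname{End}(A)$, $G=\operatorname{Gal}(\overline F/F)$ and $\kappa=\kappa(A)$. We use three known results.

**Theorem 2.1** (Masser–Wüstholz [MW1]; Gaudron–Rémond [GR]). *If abelian varieties $B,B'$ of dimension $n$ are isogenous over $F$, there is an $F$-isogeny $B\to B'$ of degree at most $\max\{3,[F:\mathbb Q],h(B)\}^{c(n)}$.*

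**Theorem 2.2** (Bosser–Gaudron [BG]). *Every nontorsion point $Q\in A(F)$ satisfies $\hat h(Q)\ge H_A^{-c}$.*

**Theorem 2.3** ([CT, Theorem 1.1] with [FSW, Theorem 1.1]). *There is an absolute constant $c_0$ with the following property. Let $K/F$ be a Galois extension with $n=[K:\mathbb Q]$, and suppose that $K/\mathbb Q$ is unramified outside an integer $D'\ge3$. Then every conjugacy class of $\operatorname{Gal}(K/F)$ is the Frobenius class of a prime $v\nmid D'$ with $Nv\le(2n\log D')^{c_0}$.*

We recall how this form follows from the theorem of [CT], which states that $\zeta_K(s)\ne0$ for $\operatorname{Re}s>31/32$. By Hensel's bound, $\log|\operatorname{disc}K|=O(n^2\log D')$ [Se2, §1]. Given $\sigma$, apply the explicit formula of [LO] to the cyclic extension $K/K^\sigma$. A smoothed count of the prime powers of norm about $x$ with Frobenius $\sigma$ has main term at least a constant times $x/n$, and error $O(x^{31/32}n^2\log D')$. Proper prime powers, primes of degree greater than one and divisors of $D'$ are absorbed by this error.

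For a subgroup $\Gamma\subset A(F)$, let $\Gamma^{\rm sat}$ be the group of points of $A(F)$ having a nonzero multiple in $\Gamma$. It contains $A(F)_{\rm tor}$.

**Lemma 2.4.** *If $\Gamma$ is generated by $s$ points of height at most $U$, where $U\ge H_A$, then $[\Gamma^{\rm sat}:\Gamma]\le((s+1)U)^{c(s+1)}$.*

*Proof.* Theorem 2.3 gives two good primes of different characteristics and of norm at most $H_A^c$. Hence $|A(F)_{\rm tor}|\le H_A^c$.

Suppose that $\Gamma$ has rank $k\ge1$, and work modulo torsion with the quadratic form $\hat h$. The covolume of $\Gamma$ is at most $U^{k/2}$. By Theorem 2.2 and Minkowski's theorem, the covolume of $\Gamma^{\rm sat}$ is at least $(kH_A^c)^{-k/2}$. ∎

## 3. The reduction map at a small prime

Fix a prime number $\ell$ and put
$$T=T_\ell(A),\quad V=T\otimes\mathbb Q,\quad R_\ell=R\otimes\mathbb Z_\ell,\quad E=R\otimes\mathbb Q_\ell,\quad b=1+\frac{\log H_A}{\log\ell}.$$
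Thus $a\ll b$ means $\ell^a\le(\ell H_A)^c$. The algebra $E$ is semisimple of dimension at most $4g^2$. Let $\operatorname{Tr}$ be the trace of its regular representation. A star denotes duals for the form $\operatorname{Tr}(xy)$.

The first lemma is in the spirit of [MW2].

**Lemma 3.1.** *There are integers $0\le\beta,\delta\ll b$ such that:*

1. *$\ell^\beta\operatorname{End}_{R_\ell}(T)$ lies in the $\mathbb Z_\ell$-span $S$ of the image of $G$ in $\operatorname{End}(T)$;*
2. $\ell^\delta R_\ell^*\subset R_\ell$.

*Proof.* Let $s\in\{1,2g\}$. A $G$-stable lattice $L\subset V^s$ is the Tate module of an abelian variety isogenous to $A^s$. By Theorem 2.1 there are $\beta\ll b$, independent of $L$, and $u\in GL_s(R\otimes\mathbb Q)$ such that
$$\ell^\beta L\subset uT^s\subset L.$$

Identify $\operatorname{End}(V)$, under left multiplication, with $V^{2g}$, and take $L=S+\ell^n\operatorname{End}(T)$. An element $\theta\in\operatorname{End}_{R_\ell}(T)$ commutes with $u$, so it preserves $uT^{2g}$. This lattice contains $\ell^\beta\cdot1$, and therefore $\ell^\beta\theta\in L$. Letting $n\to\infty$ gives (1).

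Next let $O\supset R_\ell$ be a maximal order of $E$, and take $L=OT$. The maximal order $O_1=u^{-1}Ou$ satisfies $\ell^\beta O_1T\subset T$. Since $R_\ell$ is the stabilizer of $T$ in $E$, we get $\ell^\beta O_1\subset R_\ell$.

In a simple factor of $E$ with centre $Z$, the different of a maximal order relative to $Z$ divides $\ell$ [Re, §§14, 20]. The different of $Z/\mathbb Q_\ell$ divides $\ell[Z:\mathbb Q_\ell]$. So $O_1^*\subset\ell^{-c}O_1$, and
$$R_\ell^*\subset\ell^{-\beta}O_1^*\subset\ell^{-2\beta-c}R_\ell .\qquad∎$$

Let $(\omega_i)$ be a basis of $R_\ell$, with dual basis $(\omega_i^*)$. For a $\mathbb Q_\ell$-linear map $f$ between left $E$-modules put
$$f^\natural(m)=\sum_i\omega_if(\omega_i^*m).\tag{3.2}$$
Expanding $x\omega_i$ and $\omega_i^*x$ in the two bases shows that $f^\natural$ is $E$-linear. We have $\sum\omega_i\omega_i^*=1$, because both sides have the same trace against every element of $E$. Hence $f^\natural=f$ when $f$ is $E$-linear.

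If $f$ maps one $R_\ell$-lattice into another, then so does $\ell^\delta f^\natural$. A linear form $\lambda$ may be viewed as a map to $E$. Then $\operatorname{Tr}\circ\lambda^\natural=\lambda$, and $(\operatorname{Tr}\circ p)^\natural=p$ for every $E$-linear map $p$ to $E$.

For $y\in V$, let $\operatorname{ord}y$ be the supremum of the integers $a$ with $y\in\ell^aT$.

**Lemma 3.3.** *Let $M$ be an $R_\ell$-lattice and let $Y$ be a $G$-stable $\mathbb Z_\ell$-submodule of $X=\operatorname{Hom}_{R_\ell}(M,T)$. Suppose that for every $m\in M\setminus\ell M$ some $y\in Y$ has $\operatorname{ord}y(m)\le a$. Then $\ell^{a+\beta+\delta}X\subset Y$.*

*Proof.* Let $y_1,\dots,y_s$ generate $Y$. By hypothesis $y=(y_i):M\to T^s$ is injective, and its elementary divisors divide $\ell^a$. So there is a $\mathbb Z_\ell$-linear map $\pi:T^s\to M$ with $\pi y=\ell^a$. Then $\pi^\natural y=\ell^a$ as well.

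For $x\in X$ we obtain
$$\ell^{a+\delta}x=x(\ell^\delta\pi^\natural)y=\sum\theta_iy_i,\qquad\theta_i\in\operatorname{End}_{R_\ell}(T).$$
Now apply Lemma 3.1(1). ∎

We next describe the reduction map in Galois terms. Let $\widetilde A$ be the group of sequences $x=(x_n)_{n\ge0}$ in $A(\overline F)$ with $\ell x_{n+1}=x_n$. Then $V=\{x:x_0\in A[\ell^\infty]\}$ and $\ell^nT=\{x:x_n=0\}$. The map $x\mapsto x_0$ identifies $V/T$ with $A[\ell^\infty]$.

Suppose that $\sigma\in G$ does not have the eigenvalue $1$ on $V$. For $Q\in A(F)$ choose $x\in\widetilde A$ with $x_0=Q$, and put
$$s_\sigma(Q)=x-(\sigma-1)^{-1}(\sigma x-x),\qquad \rho_\sigma(Q)=Q-s_\sigma(Q)_0\in A[\ell^\infty].$$
Here $s_\sigma(Q)$ is the unique $\sigma$-fixed sequence whose initial term is congruent to $Q$ modulo $A[\ell^\infty]$. Consequently $s_\sigma$ and $\rho_\sigma$ are $R$-linear. On torsion points $\rho_\sigma$ is the projection to the $\ell$-primary part.

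**Lemma 3.4.** *Let $\sigma$ be a Frobenius element at a place of $\overline F$ above a good prime $v\nmid\ell$. Then the $\ell$-primary part of $r_v(Q)$ is the reduction of $\rho_\sigma(Q)$ at that place.*

*Proof.* Each $s_\sigma(Q)_n$ reduces to a point of $A_v(k_v)$. The reduction of $s_\sigma(Q)_0$ is therefore divisible by every power of $\ell$ in this finite group. So its order is prime to $\ell$. ∎

Recall also that reduction at such a place is injective on $A[\ell^\infty]$.

By Theorem 2.3 there is a prime $v_0\nmid\ell D$ which splits completely in $F(A[\ell^2])$ and has norm $q\le(\ell H_A)^c$. Fix a Frobenius element $\varphi$ at $v_0$, and write $s=s_\varphi$ and $\rho=\rho_\varphi$. The eigenvalues $\alpha_1,\dots,\alpha_{2g}$ of $\varphi$ have complex absolute value $\sqrt q$. Put
$$f(x)=\prod_{i,j}(\alpha_jx-\alpha_i)=\sum_i f_ix^i\in\mathbb Z[x].$$
This polynomial annihilates the operator $\operatorname{Ad}\varphi$ on $\operatorname{End}(V)$. On the other hand,
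$$\det f(\varphi)=\prod_{i,j,k}(\alpha_j\alpha_k-\alpha_i)$$
is a nonzero integer, of absolute value at most $q^c$.

Let $\nu$ and $\varepsilon$ be the $\ell$-adic valuations of $\det f(\varphi)$ and $\det(\varphi-1)$ respectively. Then $\nu,\varepsilon\ll b$ and $\ell^\varepsilon\rho=0$. Put $k_0=\max\{\nu,\varepsilon\}+1$.

For the rest of the section let $\Gamma=\Gamma^{\rm sat}$ be an $R$-submodule of $A(F)$. Put
$$M=(\Gamma/\Gamma_{\rm tor})\otimes\mathbb Z_\ell,\qquad X=\operatorname{Hom}_{R_\ell}(M,T),\qquad G(k)=\operatorname{Gal}(\overline F/F(A[\ell^k])).$$
The formula $\xi_\sigma(Q)=\sigma s(Q)-s(Q)$ defines an $R_\ell$-linear map $\xi_\sigma:M\to V$. We have
$$\xi_{\sigma\tau}=\xi_\sigma+\sigma\xi_\tau,\qquad\xi_\varphi=0.\tag{3.5}$$
Since $\xi_\sigma(Q)_0=(1-\sigma)\rho(Q)$, the map $\xi_\sigma$ always lies in $\ell^{-\varepsilon}X$. It lies in $X$ if $\sigma\in G(\varepsilon)$.

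The next proposition is our substitute for Kummer theory. Its point is that doubling the level costs only a factor $\ell^\nu$.

**Proposition 3.6.** *Let $j\ge0$, $N=2^jk_0$ and $a=4g^2k_0+j\nu+\beta+\delta$. For every $x\in\ell^aX$ there is $\tau\in G(N)$ with $\xi_\tau\equiv x\pmod{\ell^{N-\varepsilon}X}$.*

*Proof.* Fix $m\in M\setminus\ell M$ and put $a_0=4g^2k_0$.

**Step 1.** We show that some $\sigma\in G(k_0)$ has $\operatorname{ord}\xi_\sigma(m)<a_0$.

Suppose not, and choose $Q\in\Gamma$ congruent to $m$ modulo $\ell^{a_0}M$. Then $s(Q)_{a_0}$ is rational over $K=F(A[\ell^{k_0}])$. Take the trace from $K$ to $F$ of the equation
$$\ell^{a_0}s(Q)_{a_0}=Q-\rho(Q).$$
Since $\Gamma$ is saturated, we find that $[K:F]\,m\in\ell^{a_0}M$. This is impossible, because $[K:F]<\ell^{a_0}$.

**Step 2.** Let $k\ge k_0$, and let $\sigma\in G(k)$ have $\operatorname{ord}\xi_\sigma(m)=n<\infty$. Consider the product, taken in any order,
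$$w=\prod_i(\varphi^i\sigma\varphi^{-i})^{f_i}.$$
If $\sigma$ acts on $T$ as $1+\ell^k\theta$, then $w$ acts modulo $\ell^{2k}$ as $1+\ell^kf(\operatorname{Ad}\varphi)\theta=1$. Thus $w\in G(2k)$.

By (3.5) we have $\xi_{\varphi^i\sigma\varphi^{-i}}=\varphi^i\xi_\sigma$. All factors of $w$ lie in $G(k)$, so
$$\xi_w(m)\equiv f(\varphi)\xi_\sigma(m)\pmod{\ell^{n+k}T}.$$
The right side has $\operatorname{ord}$ at most $n+\nu$, and $\nu<k$. Hence $\operatorname{ord}\xi_w(m)\le n+\nu$.

Starting from Step 1 and repeating this $j$ times, we obtain $\tau\in G(N)$ with $\operatorname{ord}\xi_\tau(m)\le a_0+j\nu$.

**Step 3.** Put $Y=\{\xi_\tau:\tau\in G(N)\}+\ell^{N-\varepsilon}X$. By (3.5) this is an open subgroup of $X$, hence a $\mathbb Z_\ell$-submodule. For $\gamma\in G$, $\tau\in G(N)$ and $\tau'=\gamma\tau\gamma^{-1}$ we have
$$\xi_{\tau'}=\gamma\xi_\tau+(1-\tau')\xi_\gamma\equiv\gamma\xi_\tau\pmod{\ell^{N-\varepsilon}X}.$$
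So $Y$ is $G$-stable. Since $m$ was arbitrary, Step 2 and Lemma 3.3 give $\ell^aX\subset Y$. ∎

**Theorem 3.7.** *Let $n\ge0$ and $u\in\ell^{-n}X$, and let $\bar u:\Gamma\to A[\ell^\infty]$ be the induced map. There are a prime $v\nmid\ell D$ and a Frobenius element $\sigma$ at $v$ such that*
$$\rho_\sigma=\rho+\bar u\ \text{ on }\Gamma,\qquad Nv\le(\ell^{n+1}H_A)^{c(\operatorname{rank}\Gamma+1)}.$$

*Proof.* Take the least $j\ge1$ with $2^{j-1}k_0>2n+2\varepsilon+4g^2k_0+\beta+\delta$. Let $N$ and $a$ be as in Proposition 3.6. Since $j\nu\le2^{j-1}k_0$, we have
$$2n+2\varepsilon+a<N\ll n+b.\tag{3.8}$$

Put $\varphi'=\varphi^{\ell^{n+a}}$. As $\varphi\equiv1\pmod{\ell^2}$ on $T$, the operator $\varphi'-1$ equals $\ell^{n+a}(\varphi-1)$ times a unit of $\operatorname{End}(T)$. In particular $(\varphi'-1)u\in\ell^aX$. Choose $\tau\in G(N)$ with
$$\xi_\tau\equiv(\varphi'-1)u\pmod{\ell^{N-\varepsilon}X}.$$

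Let $K$ be generated over $F$ by all points $Q$ with $\ell^NQ\in\Gamma$. It is Galois over $F$ and unramified outside $\ell D$, and $[K:F]\le\ell^{cN(\operatorname{rank}\Gamma+1)}$. Theorem 2.3 gives a prime $v$ of the required size with a Frobenius element $\sigma$ that agrees with $\tau\varphi'$ on $K$.

For $Q\in\Gamma$ the point $s(Q)_{N-\varepsilon}$ is rational over $K$, because its multiple by $\ell^N$ is $\ell^\varepsilon Q$. Hence $\xi_\sigma\equiv\xi_{\tau\varphi'}=\xi_\tau$ modulo $\ell^{N-\varepsilon}X$. Moreover $\sigma\equiv\varphi'\pmod{\ell^N}$ on $T$. It follows that
$$\xi_\sigma-(\sigma-1)u\in\ell^{N-\varepsilon-n}X,\qquad(\sigma-1)^{-1}\in\ell^{-n-a-\varepsilon}\operatorname{End}(T).$$
By (3.8), $(\sigma-1)^{-1}\xi_\sigma\equiv u\pmod X$. Finally $s_\sigma=s-(\sigma-1)^{-1}\xi_\sigma$, and so $\rho_\sigma=\rho+\bar u$. ∎

## 4. Remarks on linear forms on the Tate module

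We keep the notation of section 3. The number $\kappa$ enters through the following observation.

**Lemma 4.1.** *The $E$-module $V^k$ contains a copy of $E$ if and only if $k\ge\kappa$.*

*Proof.* The algebra $R\otimes\mathbb Q$ is the product of the algebras $M_{e_i}(\operatorname{End}(A_i)\otimes\mathbb Q)$. The simple module of the $i$-th factor occurs $e_i$ times in $R\otimes\mathbb Q$ and $kd_i$ times in $H_1(A(\mathbb C),\mathbb Q)^k$.

If $kd_i\ge e_i$ for all $i$, we obtain an embedding over $\mathbb Q$, and hence over $\mathbb Q_\ell$. Otherwise, for some $i$, the $i$-th component of $V^k$ has smaller dimension than that of $E$. ∎

**Lemma 4.2.** *Let $\chi_0:T^\kappa\to\mathbb Z_\ell$ be a linear form. There are a linear form $\chi\equiv\chi_0\pmod{\ell^\varepsilon}$ and an integer $0\le a\ll b$ with the following property. For every $R_\ell$-lattice $M$, every linear form $\lambda:M\to\mathbb Z_\ell$ equals $\chi\circ u$ for some $R_\ell$-linear map $u:M\to\ell^{-a}T^\kappa$.*

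*Proof.* Let $O\supset R_\ell$ be a maximal order. Then $O\subset R_\ell^*\subset\ell^{-\delta}R_\ell$. Two $O$-lattices which span isomorphic $E$-modules are isomorphic [Re, Theorem 18.10]. By Lemma 4.1 there is therefore an $O$-linear surjection $p:OT^\kappa\to O$. Choose $w\in T^\kappa$ with $p(w)=\ell^\delta$.

Put $z=\ell^\delta\chi_0^\natural(w)\in R_\ell$ and $d=\dim E$. Choose $j\in\{0,\dots,d\}$ so that $n=\varepsilon+2\delta+j$ is not the valuation of an eigenvalue of $z$ acting on $E$. Define
$$\chi=\chi_0+\ell^{\varepsilon+j}\operatorname{Tr}\circ p .$$
Then $\ell^\delta\chi^\natural(w)=z+\ell^n$, and all eigenvalues of this element have valuation at most $n$. By the Cayley–Hamilton theorem its inverse lies in $\ell^{-dn}R_\ell$.

Now set
$$u(m)=\lambda^\natural(m)\,\chi^\natural(w)^{-1}\,w .$$
This map is $R_\ell$-linear, takes values in $\ell^{-dn}T^\kappa$, and satisfies $\chi^\natural\circ u=\lambda^\natural$. Taking traces proves the lemma with $a=dn$. ∎

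## 5. Detecting linear dependence by $\kappa(A)$ primes

The following theorem does not involve the heights of points.

**Theorem 5.1.** *Let $\Gamma_0\subset A(F)$ be a subgroup of rank $k$. Let $\psi:A(F)\to\mathbb Q_\ell/\mathbb Z_\ell$ be a character of order $\ell^n$. There are primes $v_1,\dots,v_\kappa$, not dividing $D$ and of norm at most $(\ell^{n+1}H_A)^{c(k+1)}$, such that the restriction of $\psi$ to $\Gamma_0$ factors through $(r_{v_1},\dots,r_{v_\kappa})$.*

*Proof.* We use section 3 with $\Gamma=(R\Gamma_0)^{\rm sat}$, which has rank at most $4g^2k$.

A linear form $\chi:T^\kappa\to\mathbb Z_\ell$ induces a character $\bar\chi$ of $A[\ell^\infty]^\kappa$, and every character arises in this way. Put
$$\boldsymbol\rho=(\rho,\dots,\rho):\Gamma\to A[\ell^\varepsilon]^\kappa .$$
This map is injective on the $\ell$-primary torsion of $\Gamma$. So there is $\chi_0$ with $\bar\chi_0\boldsymbol\rho=\psi$ on $\Gamma_{\rm tor}$. Let $\chi$ and $a$ be given by Lemma 4.2. Then $\bar\chi\boldsymbol\rho=\bar\chi_0\boldsymbol\rho$.

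The character $\psi-\bar\chi\boldsymbol\rho$ of $\Gamma$ vanishes on torsion and is killed by $\ell^{n+\varepsilon}$. Hence it is induced by $\ell^{-n-\varepsilon}\lambda$ for some linear form $\lambda:M\to\mathbb Z_\ell$. By Lemma 4.2,
$$\ell^{-n-\varepsilon}\lambda=\chi\circ(u_1,\dots,u_\kappa),\qquad u_j\in\ell^{-n-\varepsilon-a}X .$$

Apply Theorem 3.7 to each $u_j$. We obtain primes $v_j$ of the stated size, with Frobenius elements $\sigma_j$ such that $\rho_{\sigma_j}=\rho+\bar u_j$. Thus
$$\psi=\bar\chi\circ(\rho_{\sigma_1},\dots,\rho_{\sigma_\kappa})\quad\text{on }\Gamma .$$
By Lemma 3.4, $\rho_{\sigma_j}$ factors through $r_{v_j}$. ∎

*Proof of Theorem A.* We apply Theorem 5.1 to $\Gamma_0=\Lambda+\mathbb ZP$ and a character $\psi$ with $\psi(\Lambda)=0$ and $\psi(P)\ne0$. The resulting primes separate $P$ from $\Lambda$. It remains to find such a character of small prime power order.

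The group $A(F)/\Lambda$ is the direct sum of $\Lambda^{\rm sat}/\Lambda$ and a free group. If $P\in\Lambda^{\rm sat}$, we can therefore take $\psi$ of order $\ell^n$ dividing $[\Lambda^{\rm sat}:\Lambda]$, with $n\ge1$. By Lemma 2.4, $\ell^n\le H^{c(r+1)}$. This gives the bound $H^{c(r+1)^2}$.

If $P\notin\Lambda^{\rm sat}$, the image of $P$ in the free group $A(F)/\Lambda^{\rm sat}$ is $m$ times a primitive element, where
$$1\le m\le[\Gamma_0^{\rm sat}:\Gamma_0]\le H^{c(r+1)}.$$
The least prime $\ell\nmid m$ satisfies $\ell\ll(r+1)\log H$, and we can take $\psi$ of order $\ell$. This gives the second bound, which implies the first in this case. ∎

## 6. Counterexamples and lower bounds

The first construction extends the examples of [Sch], [BK] and [JP]. The use of elements of trace zero comes from [JP].

**Proposition 6.1.** *For every $A$, after a finite extension of $F$, there are $P$ and $\Lambda$ such that no nonzero multiple of $P$ lies in $\Lambda$, but fewer than $\kappa(A)$ primes never separate $P$ from $\Lambda$.*

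*Proof.* Each $A_i$ has infinite rank over $\overline F$ [FJ]. So, after extending $F$, there is $Q\in A(F)$ whose annihilator in $R$ is zero. Choose an integer $m\ge1$ with $mR^*\subset R$, where the dual is taken for the regular trace of $R\otimes\mathbb Q$. Put
$$P=mQ,\qquad\Lambda=\{xQ:x\in R,\ \operatorname{Tr}x=0\}.$$
No nonzero multiple of $P$ lies in $\Lambda$.

Let $v_1,\dots,v_k$ be good primes with $k<\kappa$. Let $I\subset R$ be the annihilator of $(r_{v_j}(Q))_j$, a left ideal of finite index. For any prime $\ell$, reduction maps $A[\ell^\infty]$ onto the $\ell$-primary torsion of $A_{v_j}(\overline{k_{v_j}})$. So the $\ell$-primary part of $(r_{v_j}(Q))_j$ lifts to an element of $V^k$. By Lemma 4.1 this element has a nonzero annihilator in $E$, and hence is killed by an element of $R_\ell\setminus\ell R_\ell$. Thus $I\not\subset\ell R$ for every $\ell$.

Write $\operatorname{Tr}(I)=n\mathbb Z$. Since $RI\subset I$, we have $I\subset nR^*$, and so $mI\subset nR$. By the previous paragraph $n$ divides $m$. Hence some $y\in I$ has $\operatorname{Tr}y=\operatorname{Tr}m$. The point $(m-y)Q$ lies in $\Lambda$ and has the same reduction as $P$ at every $v_j$. ∎

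**Proposition 6.2.** *Suppose that $\operatorname{rank}A(F)\ge r>2g\kappa+1$. There are $C>0$ and pairs $P\notin\Lambda$, with $\Lambda$ generated by $r$ points and $H$ arbitrarily large, such that any $\kappa$ primes separating $P$ from $\Lambda$ include one of norm at least*
$$C\,H^{\frac{r(r-1)}{2\kappa}-gr}.$$

*Proof.* Fix a subgroup $\Gamma\cong\mathbb Z^r$ of $A(F)$. Implied constants in this proof may depend on $A/F$ and $\Gamma$.

Let $\ell$ be a large prime. There are at least $\ell^{r-1}$ subgroups of index $\ell$ in $\Gamma$. A vector outside $\ell\Gamma$ lies in a fraction less than $1/\ell$ of them. There are at most $\ell/2$ nonzero vectors of sup norm at most $\ell^{1/r}/6$. So at least half of these subgroups $\Lambda$ contain no such vector.

By Minkowski's second theorem, each such $\Lambda$ has a basis of vectors of length $O(\ell^{1/r})$. Let $P$ be a standard basis vector outside $\Lambda$. Then $H=O(\ell^{2/r})$. Also $H\to\infty$ with $\ell$, since only finitely many subgroups have generators of bounded height.

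Suppose that each of these pairs is separated by $\kappa$ primes of norm at most $x$. Since $\Lambda$ is maximal in $\Gamma$, it must contain the kernel of $\Gamma\to\prod_jA_{v_j}(k_{v_j})$. The image of this map has at most $2g\kappa$ generators. So one tuple of primes serves at most $\ell^{2g\kappa}$ subgroups. Therefore
$$([F:\mathbb Q]x)^\kappa\,\ell^{2g\kappa}\ge\tfrac12\ell^{r-1}.$$
Together with $H=O(\ell^{2/r})$, this gives the claim. ∎

**Remark 6.3.** A power of $\log H$ is needed in the second bound of Theorem A. As in [BK, Remark 7.9], multiply a fixed nontorsion point by $\prod_{Nv\le x}|A_v(k_v)|$. The resulting point $P$ has $\log H=O(x)$, and no primes of norm at most $x$ separate it from $\Lambda=0$.

## 7. A finite set of reductions for an arbitrary abelian variety

When $\kappa(A)>1$, Theorem 3.7 turns the search for a single separating prime into a problem of $\ell$-adic algebra. We first show that such problems have small solutions.

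**Lemma 7.1.** *Let $\Phi(\mathbf a,z)$ be a first-order formula of valued fields without parameters, which depends on $z$ only through its valuation. There is an effective $C=C(\Phi)$ with the following property. Let $\mathbf a$ be an integer vector. If $\Phi(\mathbf a,\ell^n)$ holds in $\mathbb Q_\ell$ for some prime $\ell$ and some $n\ge1$, then it holds for such a pair with $\ell^n\le(2+|\mathbf a|)^C$.*

*Proof.* Constants in this proof depend only on $\Phi$.

**Step 1.** For a given $\ell$ we show that $n$ can be chosen with $\ell^n\le(\ell(2+|\mathbf a|))^C$.

We use Pas's elimination theorem [Pa]. For $\ell\ge\ell_0$ it makes $\Phi$ equivalent to a finite disjunction of conditions of the following kind: a ring formula over $\mathbb F_\ell$ in the angular components of certain $p_i(\mathbf a)$, together with a Presburger formula in $n$ and the valuations of the $p_i(\mathbf a)$. The polynomials $p_i$ have integer coefficients. They and the formulas are independent of $\ell$. The least positive solution of a Presburger formula is bounded linearly in its parameters. This proves the claim for $\ell\ge\ell_0$.

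For each $\ell<\ell_0$ we use Macintyre's theorem [Mac]. It expresses $\Phi$ as a Boolean combination of conditions that an integer polynomial in $\mathbf a,z$ is zero, or is a power with a fixed exponent. For $n>C\log(2+|\mathbf a|)$, Hensel's lemma allows us to replace each polynomial in $z=\ell^n$ by its lowest nonzero term. The truth of $\Phi$ is then periodic in $n$, with bounded period. The claim follows.

**Step 2.** It remains to bound $\ell$. We may assume that $\ell\ge\ell_0$ and that $\ell$ divides no nonzero $p_i(\mathbf a)$. For such primes the existence of $n$ is equivalent to the truth in $\mathbb F_\ell$ of a ring formula in $\mathbf a$, taken from a finite list. By Kiefe's theorem [Ki], this formula is a Boolean combination of assertions that certain integer polynomials $q_j(\mathbf a,x)$ have a root $x$ in $\mathbb F_\ell$.

Let $K$ be the splitting field of the nonzero $q_j(\mathbf a,x)$. Its degree is bounded. There is an integer $3\le D'\le(2+|\mathbf a|)^C$ outside which $K$ is unramified and the existence of $n$ depends only on the Frobenius class of $\ell$ in $K$. If $\ell\mid D'$, we are done. Otherwise Theorem 2.3, over $\mathbb Q$, supplies a small prime outside $D'$ in the same class. ∎

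*Proof of Theorem B.* Only the implication from (2) to (1) needs proof. Assume that some good prime separates $P$ from $\Lambda$. We shall find one of small norm.

Fix $\mathbb Z$-bases of $R$ and of $H_1(A(\mathbb C),\mathbb Z)$. Choose $C_A\ge1$ so that each basis element $x$ of $R$ has matrix entries at most $C_A$ in absolute value and satisfies $\hat h(xQ)\le C_A\hat h(Q)$ for all $Q$. Call a number *small* if its absolute value is at most $(C_AH)^{c'}$, with $c'$ depending only on $g$ and $r$.

**Step 1.** Put $P_0=P$, $Q=(P_0,\dots,P_r)$ and
$$J=\Big\{(x_i)\in R^{r+1}:\sum x_iP_i=0\Big\}.$$
We use Masser's theorem [Ma, Theorem A]. Suppose that the torsion subgroup has order $w$ and that nontorsion points have height at least $\eta$. Then the relations among $k$ points of height at most $U\ge\eta$ are generated by vectors with entries at most $k^{k-1}w(U/\eta)^{(k-1)/2}$. By Theorem 2.2 and the torsion bound in Lemma 2.4, $J$ thus has a $\mathbb Z$-basis with small coordinates.

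Let $Z\subset A^{r+1}$ be the algebraic subgroup defined by the relations in $J$, and let $B$ be its identity component. With $m=2g(r+1)$ we have
$$Z(\mathbb C)=\{y\in\mathbb R^m:Wy\text{ is integral}\}/\mathbb Z^m$$
for an integer matrix $W$ with small entries. Adding zero rows, we may assume that the shape of $W$ depends only on $g$ and $r$.

The group $B(\mathbb C)$ is the image of $\ker W$. The order $h$ of $Z/B$ divides a nonzero minor of $W$, or equals $1$, so it is small. Since $Q\in Z$ and $B$ is divisible, $Q\in\tau+B$ for a point $\tau$ with $h\tau=0$. Represent $\tau$ by $t/h$, where $t\in\mathbb Z^m$ has entries in $[0,h)$.

**Step 2.** Call a torsion point $(y_0,\dots,y_r)$ of $A^{r+1}$ *separating* if $y_0\notin\sum_{i\ge1}\mathbb Zy_i$.

At the given separating prime $B$ has good reduction, and every point of its reduction lifts to a torsion point of $B$. So some torsion point of $\tau+B$ has the same reduction as $Q$. This point is separating, and hence so is its $\ell$-primary part for some $\ell$.

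The $\ell$-primary parts of the torsion points of $\tau+B$ are the classes in $(\mathbb Q_\ell/\mathbb Z_\ell)^m$ of the vectors
$$t/h+u,\qquad u\in\mathbb Q_\ell^m,\quad Wu=0 .$$
Consider the assertion that one of these classes is separating, with $zu\in\mathbb Z_\ell^m$. It is a first-order formula in $W,t,h,z$ which depends only on $g$ and $r$. By Lemma 7.1 we can therefore choose $\ell$ and $n\ge1$, with $\ell^n$ small, and a separating class $y$ of this form which is killed by $\ell^nh$.

**Step 3.** Use section 3 for this $\ell$ and for $\Gamma=(\sum RP_i)^{\rm sat}$. By Lemma 2.4 the index $i_0=[\Gamma:\sum RP_i]$ is small. So is $\ell^\varepsilon$.

Apply $s$ and $\rho$ to $Q$ coordinatewise. Since $s$ is $R$-linear, every term of $s(Q)$ lies in $Z$. The class of $s(Q)_0$ in $Z/B$ thus has order prime to $\ell$. Hence the class of $\rho(Q)$ is the $\ell$-primary part of the class of $Q$. It follows that $y-\rho(Q)\in B[\ell^\infty]$.

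Lift this point to $(u_0,\dots,u_r)\in V_\ell(B)$. The $u_i$ satisfy all relations in $J$. So $P_i\mapsto u_i$ defines an $R_\ell$-linear map $u:M\to V$, and $\ell^{n+\varepsilon}hi_0\,u\in X$.

Theorem 3.7 now gives a prime $v\nmid\ell D$ of small norm, with a Frobenius element $\sigma$ such that $\rho_\sigma(Q)=y$. Since $y$ is separating, Lemma 3.4 shows that $r_v(P)\notin r_v(\Lambda)$. ∎

## References

[B] G. Banaszak, *On a Hasse principle for Mordell–Weil groups*, arXiv:0712.3704.

[BGK] G. Banaszak, W. Gajda, P. Krasoń, *Detecting linear dependence by reduction maps*, J. Number Theory 115 (2005).

[BK] G. Banaszak, P. Krasoń, *On arithmetic in Mordell–Weil groups*, arXiv:0904.2848.

[Bar] S. Barańczuk, *On reduction maps and support problem in K-theory and abelian varieties*, J. Number Theory 119 (2006).

[Be] D. Bertrand, *Galois representations and transcendental numbers*, in: New Advances in Transcendence Theory, Cambridge, 1988.

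[BG] V. Bosser, É. Gaudron, *Logarithmes des points rationnels des variétés abéliennes*, Canad. J. Math. 71 (2019).

[CT] Cureton, Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, 2026.

[FSW] C. Frei, E. Sofos, M. Widmer, *Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields*, arXiv:2610.18491.

[FJ] G. Frey, M. Jarden, *Approximation theory and the rank of abelian varieties over large algebraic fields*, Proc. London Math. Soc. 28 (1974).

[GG] W. Gajda, K. Górnisiewicz, *Linear dependence in Mordell–Weil groups*, J. Reine Angew. Math. 630 (2009).

[GR] É. Gaudron, G. Rémond, *Polarisations et isogénies*, Duke Math. J. 163 (2014).

[Jo] P. Jossen, *Detecting linear dependence on a simple abelian variety*, arXiv:1003.2109.

[JP] P. Jossen, A. Perucca, *A counterexample to the local-global principle of linear dependence for abelian varieties*, arXiv:0905.0409.

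[Ki] C. Kiefe, *Sets definable over finite fields: their zeta-functions*, Trans. Amer. Math. Soc. 223 (1976).

[LO] J. Lagarias, A. Odlyzko, *Effective versions of the Chebotarev density theorem*, in: Algebraic Number Fields, Academic Press, 1977.

[Li] B. Liu, *Zero-free half-planes for Hecke L-functions over number fields and Quasi-Riemann Hypothesis*, arXiv:2610.26835.

[Mac] A. Macintyre, *On definable subsets of p-adic fields*, J. Symbolic Logic 41 (1976).

[Ma] D. Masser, *Linear relations on algebraic groups*, in: New Advances in Transcendence Theory, Cambridge, 1988.

[MW1] D. Masser, G. Wüstholz, *Factorization estimates for abelian varieties*, Publ. Math. IHÉS 81 (1995).

[MW2] D. Masser, G. Wüstholz, *Refinements of the Tate conjecture for abelian varieties*, in: Abelian Varieties, de Gruyter, 1995.

[Pa] J. Pas, *Uniform p-adic cell decomposition and local zeta functions*, J. Reine Angew. Math. 399 (1989).

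[Pe1] A. Perucca, *Prescribing valuations of the order of a point in the reductions of abelian varieties and tori*, J. Number Theory 129 (2009).

[Pe2] A. Perucca, *On the problem of detecting linear dependence for products of abelian varieties and tori*, arXiv:0811.1495.

[Pi] R. Pink, *On the order of the reduction of a point on an abelian variety*, Math. Ann. 330 (2004).

[Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[Ri] K. Ribet, *Kummer theory on extensions of abelian varieties by tori*, Duke Math. J. 46 (1979).

[Sa] M. Sadek, *On dependence of rational points on elliptic curves*, arXiv:1605.02961.

[Sch] A. Schinzel, *On power residues and exponential congruences*, Acta Arith. 27 (1975).

[Se1] J.-P. Serre, *Sur les groupes de congruence des variétés abéliennes II*, Izv. Akad. Nauk SSSR Ser. Mat. 35 (1971).

[Se2] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981).

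[SS] M. Sha, I. Shparlinski, *Effective results on linear dependence for elliptic curves*, arXiv:1410.1596.

[Si] A. Silverberg, *Fields of definition for homomorphisms of abelian varieties*, J. Pure Appl. Algebra 77 (1992).

[We] T. Weston, *Kummer theory of abelian varieties and reductions of Mordell–Weil groups*, Acta Arith. 110 (2003).
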